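\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CNP}[1]{{#1}\langle\!\langle\lambda\rangle\!\rangle}
\newcommand{\fR}{\mathsf R}
\newcommand{\fC}{\mathsf C}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\SP}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\hc}{h_{\rm cl}}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Formal Eigenvalues and Eigenstates\\ in Deformation Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formal series $E$ is called a formal eigenvalue of a Hamiltonian $H$ if
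$H-E$ lies in the Gel'fand ideal of some positive functional of the star
product algebra. We study how much of the quantum mechanical spectrum this
algebraic condition determines. At an elliptic minimum of $H$ on a Poisson
manifold, the leading part of every low-lying formal eigenstate is shown to
be a vector state of a unitary Lie group representation. In the symplectic
case the leading coefficients of these formal eigenvalues are exactly the
eigenvalues of the model operator on $L^2(\mathbb R^n)$. At a nondegenerate
minimum they are the Rayleigh--Schr\"odinger series to all orders. For the
quartic oscillator, and for almost every homogeneous degenerate minimum in
two or more degrees of freedom, positivity fixes the leading coefficient
and nothing else. We also show that an isolated formal eigenvalue has a
leading coefficient which is algebraic over the Taylor coefficients of $H$.
\end{abstract}

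\section{Introduction}

Deformation quantization \cite{BFFLS} describes a quantum system by a star
product on the formal power series $C^\infty(M)[[\lambda]]$ over its phase
space. Such products exist on every Poisson manifold \cite{Kon}. A quantum
theory must also predict energy levels, and in \cite{BFFLS} these were
obtained from the star exponential after giving $\lambda$ a numerical
value. Bordemann and Waldmann \cite{BW} observed that states and
representations can be defined before this step, because formal series
form an ordered field. They recovered the levels of the harmonic oscillator
in one particular GNS representation. They asked when a given Hamiltonian
lies in the Gel'fand ideal of a positive functional \cite[Sec.~5]{BW}, and
they proposed to develop a formal spectral theory which computes discrete
spectra \cite[Sec.~9]{BW}.

Formal states are now known to be abundant \cite{BuW05}. Examples with
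prescribed elements in the Gel'fand ideal arise from the WKB method
\cite{BW2} and from reduction \cite{GW}. A spectral theory needs control of
{\em all} such states, and it has been expected that many formal
representations are artifacts \cite{Wal}.

For a numerical value of Planck's constant the same positivity conditions
are known as the quantum mechanical bootstrap \cite{HHK,BH}. They solve the
harmonic oscillator exactly \cite{AMY}. For a class of polynomial
Hamiltonians, Zhou and Keren \cite{ZK} have recently proved that the
limiting functionals come from density operators and that the convergence
need not terminate at a finite level. This is the closest earlier work known
to us. In the formal setting the Hamiltonian is a smooth function, the
algebra need not be a Weyl algebra, and a state has no prescribed scale in
$\lambda$. Moreover, the value field contains infinitesimals, so a
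convergent sequence of inequalities does not determine an eigenvalue.

Let $\sigma(H)$ be the set of eigenvalues of $H$ in all formal GNS
representations. Suppose that $H$ has a unique minimum with value zero and
a quasi-homogeneous, positive definite principal part, so that its natural
energy scale is a power $\lambda^m$. The main results are as follows.
\begin{itemize}
\item On a Poisson manifold, every eigenstate of energy at most
      $C\lambda^m$ is concentrated at the scale of the principal part. Its
      leading term is a vector state in a unitary representation of a Lie
      group (Theorem \ref{ThmUnitary}). No continuity of the state is
      assumed.
\item On a symplectic manifold, the possible coefficients of $\lambda^m$
      are exactly the eigenvalues of the model operator on
      $L^2(\mathbb R^n)$. Every positive infinitesimal energy of order
      less than $m$ belongs to $\sigma(H)$ (Theorem \ref{ThmLeading}).
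\item If the minimum is nondegenerate, the low-lying formal eigenvalues
      and eigenstates are exactly those of perturbation theory, to all
      orders and with arbitrary resonances (Theorem \ref{ThmMorse}).
\item For all degenerate potential wells of finite type on the line, and
      for almost all homogeneous principal parts of degree at least four
      in higher dimensions, {\em every} series with a correct leading
      term is a formal eigenvalue (Theorem \ref{ThmFree} and its
      corollaries). In general a formal eigenvalue can be isolated only if
      its leading coefficient is algebraic over the Taylor coefficients of
      $H$ (Theorem \ref{ThmAlg}).
\end{itemize}
Thus a spectral theory based on formal states is exact at nondegenerate
minima and is typically exact only to leading order at degenerate ones.
This falls short of a spectral theory for arbitrary observables:
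non-elliptic minima and saddle points are not treated. We make no claim
about the convergence of star products.

Section \ref{SecBasic} contains the definitions and explains why regular
energies carry no spectral information. Sections \ref{SecOrder} and
\ref{SecUnitary} prove two a priori estimates, the first for orders in
$\lambda$ and the second for the growth of moments. Section \ref{SecSymp}
specializes to symplectic manifolds. Nondegenerate and degenerate minima
are treated in sections \ref{SecMorse} and \ref{SecDeg}, and section
\ref{SecOpen} lists open problems. Both estimates rest on a sum of squares
identity which is proved in appendix \ref{AppSOS}.

\section{Motivation and basic concepts}
\label{SecBasic}

For a vector space $V$ let $\CNP V$ be the space of completed
Newton--Puiseux series $v=\sum_{q\in\mathbb Q}\lambda^qv_q$, which have
only finitely many nonzero terms below any given bound. The order $o(v)$ is
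the smallest exponent that occurs, and $o(0)=\infty$. This space is
complete for the metric $2^{-o(v-v')}$, and continuity of maps between such
spaces refers to this metric. The field $\fR=\CNP{\mathbb R}$ is ordered by
the sign of the leading coefficient. It is real closed, and
$\fC=\CNP{\mathbb C}$ is algebraically closed \cite[Sec.~4]{BW}.

Let $M$ be a Poisson manifold with a bidifferential star product
$f*g=\sum_r\lambda^rM_r(f,g)$ such that $M_1(f,g)-M_1(g,f)=i\{f,g\}$ and
$\cc{f*g}=\cc g*\cc f$. A {\em state} is a $\fC$-linear map
$\omega:\CNP{C^\infty(M)}\to\fC$ with $\omega(1)=1$ and
$\omega(\cc f*f)\ge0$. States are Hermitian, satisfy the Cauchy--Schwarz
inequality, and have GNS representations \cite[Sec.~3]{BW}.

\begin{definition}
Let $H\in\CNP{C^\infty(M)}$ be real. An element $E\in\fR$ is a formal
eigenvalue of $H$ if there is a state $\omega$ with
$\omega((H-E)*(H-E))=0$. We then call $\omega$ an eigenstate. The set of
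formal eigenvalues is denoted by $\sigma(H)$.
\end{definition}
By the Cauchy--Schwarz inequality the condition is equivalent to
\begin{equation}\label{Eigen}
   \omega(f*(H-E))=0\qquad\mbox{for all }f.
\end{equation}
It says that the cyclic vector of the GNS representation is an eigenvector.
Hence $\sigma(H)$ is the set of all eigenvalues of $H$ in unital
$^*$-representations on pre-Hilbert spaces over $\fC$.

The following consequence of the Neumann series will be used repeatedly.
\begin{lemma}\label{LemNeumann}
Let $T_0:V\to V'$ be a linear bijection and $\epsilon>0$. Let
$T:\CNP V\to\CNP{V'}$ be $\fC$-linear with
$o(Tv-T_0v)\ge o(v)+\epsilon$. Then $T$ is bijective, and
$T^{-1}-T_0^{-1}$ raises orders by at least $\epsilon$.
\end{lemma}
In particular, a series whose leading coefficient vanishes nowhere is
$*$-invertible. The next lemma is our source of eigenstates.

\begin{lemma}\label{LemPos}
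Let $B$ be a unital complex $^*$-algebra. Let $\CNP B$ carry the
coefficientwise involution and a $^*$-algebra product $*$ with the same
unit and with $o(f*g-fg)\ge o(f)+o(g)+\epsilon$ for some $\epsilon>0$. Let
$\eta$ be Hermitian with $o(\eta-\eta_0)>0$, where right multiplication by
$\eta_0\in B$ is injective but not surjective on $B$. Let $\varphi$ be a
linear functional on $B$ with $\varphi(b^*b)>0$ for all $b\notin B\eta_0$.
If $\Phi$ is a Hermitian $\fC$-linear functional with
\[
   \Phi(f*\eta)=0,\qquad o(\Phi(f)-\varphi(f))>o(f)
   \qquad\mbox{for all }f\ne0,
\]
then $\Phi/\Phi(1)$ is a state.
\end{lemma}
\begin{proof}
Write $B=B\eta_0\oplus V$. By Lemma \ref{LemNeumann} every $f$ has the form
$g*\eta+b$ with $b\in\CNP V$. Being Hermitian, $\Phi$ also vanishes on
$\eta*\CNP B$, so $\Phi(f^**f)=\Phi(b^**b)$. If $b\ne0$ has leading
coefficient $b_q$, this real series has leading coefficient
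$\varphi(b_q^*b_q)>0$. Finally $\Phi(1)>0$, since $1\notin B\eta_0$.
\end{proof}

The microcanonical ensemble now gives an eigenstate at every regular
energy. This is a variant of the constructions in \cite{BW2,GW}.

\begin{proposition}\label{PropRegular}
Let $M$ be symplectic and let $\eta=H-E$ be real of order zero. Suppose
that $\Sigma=\eta_0^{-1}(0)$ is compact and nonempty and that
$d\eta_0\ne0$ on $\Sigma$. Then $E\in\sigma(H)$. The same holds if the
parameter of the star product is $\lambda^\kappa$ with
$0<\kappa\in\mathbb Q$.
\end{proposition}
\begin{proof}
For $\zeta\in\mathbb C\setminus\mathbb R$ let $R(\zeta)$ be the $*$-inverse
of $\eta-\zeta$. By the Neumann series each coefficient of $R(\zeta)$ is a
finite sum of terms $a(\eta_0-\zeta)^{-k}$, with $a$ smooth and independent
of $\zeta$. These have distributional limits as $\zeta\to\pm i0$. The
series $D=(R(i0)-R(-i0))/2\pi i$ is real, is supported in $\Sigma$, begins
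with $\delta(\eta_0)$, and satisfies $\eta*D=0$.

There is a formal series $\mu$ of real smooth densities, beginning with the
Liouville density, such that $\int(f*g-g*f)\mu=0$ whenever $g$ has compact
support \cite{Fed}. By approximation $g$ may have distributions as
coefficients. Hence $\Phi(f)=\int(f*D)\mu$ is Hermitian and
$\Phi(f*\eta)=0$. A smooth function which is not divisible by $\eta_0$ does
not vanish identically on $\Sigma$, so Lemma \ref{LemPos} applies.
\end{proof}

Thus $\sigma(H)$ contains no Bohr--Sommerfeld condition, and discrete
spectra have to be sought at critical values.

\section{Elliptic wells and the order of an eigenstate}
\label{SecOrder}

Fix $p\in M$ and coordinates $z_1,\dots,z_d$ centred at $p$. The series
whose coefficients are flat at $p$ form a two-sided ideal. By Borel's lemma
the quotient is $\Ap=\CNP{\mathbb C[[z]]}$. Choose rational weights
$0<w_j\le1$ and give the monomial $\lambda^qz^\alpha$ the weight
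$q+\sum_jw_j\alpha_j$. For $f\in\Ap$ let $\wt f$ be the least weight of a
monomial of $f$. Our first requirement on the weights is
\begin{equation}\label{Filtered}
   \wt M_r(f,g)\ge\wt f+\wt g-r\qquad(f,g\in\mathbb C[[z]]).
\end{equation}
Then $\wt(f*g)\ge\wt f+\wt g$, and we obtain a complex $^*$-algebra
\[
   \U=\{f\in\Ap\mid\wt f\ge0\}\big/\{f\in\Ap\mid\wt f>0\}.
\]
As a vector space $\U$ consists of the polynomials in the Hermitian
elements $Z_j=[\lambda^{-w_j}z_j]$. We give $Z_j$ the {\em degree} $w_j$.
The product of $\U$ agrees with that of polynomials up to terms whose
degree is lower by at least one. In particular, an element of degree at
most $s$ is a linear combination of words in the $Z_j$ of degree at most
$s$.

\begin{definition}
The weights are admissible if (\ref{Filtered}) holds and the real span
$\mathfrak l$ of $i,iZ_1,\dots,iZ_d$ is closed under commutators.
\end{definition}
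There are two main examples.
\begin{enumerate}
\item For the Weyl--Moyal product in Darboux coordinates, any weights with
      $w(q^j)+w(p_j)=1$ are admissible. Then $\U$ is the Weyl algebra $\W$
      and $\mathfrak l$ is the Heisenberg algebra.
\item At a zero of the Poisson tensor, the weights $w_j=1$ are admissible
      for Kontsevich's product \cite{Kon}, since $M_r$ contains $r$ copies
      of the tensor and $2r$ derivatives. Then $\mathfrak l$ is a central
      extension of the isotropy Lie algebra.
\end{enumerate}
If $w$ is admissible and $0<\gamma<1$ is rational, then $\gamma w$ is
admissible and its algebra $\U$ is the commutative polynomial algebra.

\begin{definition}
A real series $H=\sum_r\lambda^rH_r\in C^\infty(M)[[\lambda]]$ has an
elliptic well of weight $m>0$ at $p$, with respect to admissible weights,
if $H_0>0$ on $M\setminus\{p\}$, $\wt H=m$, and the part $\hc$ of $H_0$ of
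weight $m$ is positive on $\mathbb R^d\setminus\{0\}$. The model
Hamiltonian is $h=[\lambda^{-m}H]\in\U$.
\end{definition}
We fix such an $H$ for the rest of the paper. The difference $h-\hc$ has
degree at most $m-1$. Since $\hc$ contains a pure power of every variable,
\begin{equation}\label{Delta}
   \delta:=\min(1,m)\ge w_j\qquad(j=1,\dots,d).
\end{equation}
Ellipticity enters through Proposition \ref{PropSOS} of the appendix. It
provides $L\ge1$, with all $n_j=L/w_j$ integers, and an identity
\begin{equation}\label{SOS}
   \sum_{j=1}^dz_j^{2n_j}+\sum_is_i^2=gH_0,\qquad
   \wt s_i\ge L,\quad\wt g\ge2L-m,
\end{equation}
in the commutative ring $\mathbb R[[z]]$, with finitely many $s_i$.

\begin{lemma}\label{LemLocal}
Let $\omega$ be an eigenstate whose eigenvalue satisfies $E\le C\lambda^m$
for some real $C$. Then $o(E)>0$ and $\omega$ descends to $\Ap$. For
$f\in\Ap$ with $o(f)\ge0$ there is a real constant $C_f$ such that
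$\|f\chi\|^2\le C_f\|\chi\|^2$ for all vectors $\chi$ of the GNS
representation. In particular $o(\omega(f))\ge o(f)$ for all $f\in\Ap$.
\end{lemma}
\begin{proof}
If $o(E)\le0$, then $E<0$ and the leading coefficient of $H-E$ is strictly
positive. So $H-E$ is invertible, contradicting (\ref{Eigen}). Thus
$o(E)>0$.

Near $p$ we have $H_0\ge c|z|^N$ for some $c,N>0$. Multiplication by $H_0$
is therefore a bijection of the space of smooth functions which are flat at
$p$. By Lemma \ref{LemNeumann} every series with flat coefficients has the
form $f*(H-E)$, and so it is annihilated by $\omega$.

Let $o(f)\ge0$, let $C_f>|f_0(0)|^2$, and put $u=C_f-\cc f*f$. Then $u_0$
has an invertible square root $b\in\mathbb R[[z]]$. For small $\epsilon>0$
the map $k\mapsto k+(2b)^{-1}(u-(b+k)*(b+k))$ is a contraction on the real
series of order at least $\epsilon$. Its fixed point exhibits $u$ as a
Hermitian square, which gives the bound.
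\end{proof}

\begin{proposition}\label{PropOrder}
If $\omega$ is an eigenstate with $o(E)\ge m$, then
$o(\omega(f))\ge\wt f$ for all $f\in\Ap$.
\end{proposition}
\begin{proof}
For $K\ge0$ we measure the failure of the assertion by
\[
  \Delta(K)=\sup\{k-o(\omega(f))\mid
     0\le k\le K,\ f\in\mathbb C[[z]],\ \wt f\ge k\}.
\]
This function is nondecreasing, and $0\le\Delta(K)\le K$ by Lemma
\ref{LemLocal}. Expand $f\in\Ap$ in powers of $\lambda$ and apply that
lemma to the tail beyond $\lambda^K$. This gives
\begin{equation}\label{Shift}
  o(f)\ge q,\quad\wt f\ge K\ge q\ge0
  \quad\Longrightarrow\quad o(\omega(f))\ge K-\Delta(K-q).
\end{equation}

Let $u$ be a monomial in $z$ with $\wt u\ge k\ge dL$. Then
$u=z_j^{n_j}v$ for some $j$ and some monomial $v$. Multiplication of
(\ref{SOS}) by $v^2$ gives $u^2+\sum_it_i^2=v^2gH_0$, with real $t_i$ of
weight at least $k$. Passing to star products we obtain
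\[
   u*u+\sum_it_i*t_i=(v^2g)*(H-E)+R,\qquad
   o(R)\ge\delta,\quad\wt R\ge2k.
\]
Positivity and (\ref{Eigen}) imply $0\le\omega(u*u)\le\omega(R)$. By
(\ref{Shift}),
\begin{equation}\label{Square}
   o(\omega(u*u))\ge2k-\Delta(2k-\delta).
\end{equation}

Now let $K\ge K_0:=2dL+1$. A power series of weight at least $K$ is a
finite sum of terms $z^\alpha a$ with $\wt z^\alpha\ge K$ and
$a\in\mathbb C[[z]]$. By (\ref{Delta}) we can factor $z^\alpha=u'u''$ so
that $k'=\wt u'$ satisfies $|2k'-K|\le\delta$. Put $k''=K-k'$. Then
$k''\le\wt u''$, and both $k'$ and $k''$ are at least $dL$. One of the
numbers $2k'-\delta$, $2k''-\delta$ is at most $K-\delta$, and the other is
at most $K$. The Cauchy--Schwarz inequality, Lemma \ref{LemLocal} and
(\ref{Square}) give
\[
   o(\omega(u'*a*u''))\ge K-\tfrac12\Delta(K)-\tfrac12\Delta(K-\delta).
\]
The difference $z^\alpha a-u'*a*u''$ has order at least $1$ and weight at
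least $K$. By (\ref{Shift}) it satisfies the same bound. Taking suprema we
find
\[
   \Delta(K)\le\max\left(K_0,\
     \tfrac12\Delta(K)+\tfrac12\Delta(K-\delta)\right).
\]
As $\Delta(K)$ is finite, $\Delta(K)\le\max(K_0,\Delta(K-\delta))$. By
induction $\Delta\le K_0$. Hence $o(\omega(f))\ge\wt f-K_0$ for all
$f\in\Ap$, by (\ref{Shift}) and $\fC$-linearity.

To remove the constant we may assume that $f$ is real. Repeated use of
$\omega(f)^2\le\omega(f*f)$ gives
\[
   2^lo(\omega(f))\ge o(\omega(f^{*2^l}))\ge2^l\wt f-K_0 .
\]
Divide by $2^l$ and let $l\to\infty$.
\end{proof}

\section{From formal eigenstates to unitary representations}
\label{SecUnitary}

In the situation of Proposition \ref{PropOrder} let $e$ be the coefficient
of $\lambda^m$ in $E$. For $\wt f\ge0$ let $\varphi([f])$ be the
coefficient of $\lambda^0$ in $\omega(f)$. This defines a complex-valued
state $\varphi$ on $\U$, the {\em leading part} of $\omega$, and
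\begin{equation}\label{EigenU}
   \varphi(A(h-e))=0\qquad(A\in\U).
\end{equation}
A state of an enveloping algebra need not come from a group representation.
It does so if its moments grow slowly enough, by Nelson's method of
analytic vectors \cite{Nel,Dav}. We derive such a bound from
(\ref{EigenU}). The resulting statement may be compared with the
reconstruction theorem of \cite{ZK} for the Weyl algebra.

\begin{proposition}\label{PropGrowth}
Let $\varphi$ be a state of $\U$ satisfying (\ref{EigenU}). There are real
constants $C,B$ such that $|\varphi(X)|\le CB^s(s+1)^s$ for every word $X$
of degree $s$.
\end{proposition}
\begin{proof}
Let $\mu(s)$ be the maximum of $|\varphi(X)|$ over the finitely many words
of degree at most $s$. Let $Y_j$ be the word $Z_j^{n_j}$. The part of
(\ref{SOS}) of weight $2L$ gives an identity in $\U$,
\[
   \sum_jY_j^2+\sum_iS_i^2=G(h-e)+R,
\]
with $S_i$ Hermitian, $\deg G\le2L-m$ and $\deg R\le2L-\delta$. For every
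word $V$ it follows that
\[
   \varphi(V^*Y_j^2V)\le|\varphi(V^*G[h,V])|+|\varphi(V^*RV)|.
\]
Let $U$ be a word of degree $K\ge dL$. Its length is $O(K)$, and some
letter $Z_j$ occurs at least $n_j$ times. Moving $n_j$ such letters to the
left gives $U=Y_jV+U'$, where $V$ is a word of degree $K-L$. Here $U'$ is a
combination of words of degree at most $K-1$, and $[h,V]$ is a combination
of words of degree at most $K-L+m-1$. In both combinations the absolute
values of the coefficients have sum $O(K)$. Consequently
\begin{equation}\label{Recursion}
  \varphi(U^*U)\le
  C_1\left(K\mu(2K-1)+\mu(2K-\delta)+K^2\mu(2K-2)\right),
\end{equation}
with $C_1$ independent of $U$.

Choose $B\ge1$ with $6C_1B^{-\delta}\le1/2$ and put $\Gamma(s)=B^s(s+1)^s$.
For $0\le t\le s$ and $|\theta|\le\min(1,s)$ we have
\[
  \Gamma(s-t)\le\Gamma(s)(B(s+1))^{-t},\qquad
  \Gamma(s+\theta)\Gamma(s-\theta)\le4\Gamma(s)^2.
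\]
Fix $s_0$ and let $S=\sup_{0\le s\le s_0}\mu(s)/\Gamma(s)$, which is
finite. If $2K-\delta\le s_0$, then (\ref{Recursion}) gives
$\varphi(U^*U)\le3C_1B^{-\delta}S\,\Gamma(2K)$.

By (\ref{Delta}), a word $X$ of degree $s$ with $2dL+1\le s\le s_0$ can be
written as $U_1^*U_2$, where $U_1,U_2$ have degrees $(s\pm\theta)/2$ and
$|\theta|\le\delta$. The last estimate applies to both factors. By the
Cauchy--Schwarz inequality
\[
   |\varphi(X)|\le6C_1B^{-\delta}S\,\Gamma(s)\le\tfrac12S\,\Gamma(s).
\]
Thus $S\le\max(\mu(2dL+1),S/2)$, and $S\le\mu(2dL+1)$ for every $s_0$.
\end{proof}

We use the following theorem of Flato, Simon, Snellman and Sternheimer
\cite{FSSS}. Let a finite-dimensional real Lie algebra act by
skew-symmetric operators on a dense invariant subspace of a Hilbert space.
Suppose that every vector of the subspace is analytic for each element of a
basis. Then the action is a restriction of the differential of a unitary
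representation of the simply connected group.

\begin{theorem}\label{ThmUnitary}
Let $H$ have an elliptic well of weight $m$ on a Poisson manifold. Let
$\omega$ be an eigenstate whose eigenvalue satisfies $E\le C\lambda^m$ for
some real $C$. Then $o(E)\ge m$ and $o(\omega(f))\ge\wt f$ for all $f$.
There are a unitary representation of the simply connected group of
$\mathfrak l$ and a smooth unit vector $\psi$ in it such that the leading
part of $\omega$ is
\[
   \varphi(A)=\SP\psi{A\psi}\quad(A\in\U),\qquad\mbox{and}\qquad
   h\psi=e\psi,
\]
where $e$ is the coefficient of $\lambda^m$ in $E$.
\end{theorem}
\begin{proof}
Assume first that $o(E)\ge m$. Let $\psi$ be the cyclic vector of the
complex GNS representation of $\varphi$. Then $h\psi=e\psi$ by
(\ref{EigenU}). Since $w_j\le1$, Proposition \ref{PropGrowth} gives
$\|Z_j^kV\psi\|\le C_V^{k+1}k!$ for every word $V$. The quoted theorem
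therefore applies to $\U\psi$.

It remains to exclude $o(E)<m$. In that case $E<0$, and $o(E)=\gamma m$
with $0<\gamma<1$ by Lemma \ref{LemLocal}. For the weights $\gamma w$, the
series $H$ has an elliptic well of weight $\gamma m$ with commutative
algebra $\U$ and model Hamiltonian $\hc$. The case already proved gives
strongly commuting self-adjoint operators $Z_j$ for which $\hc(Z)$ has a
negative eigenvalue. This contradicts $\hc\ge0$.
\end{proof}

\begin{corollary}
Let $M=\mathfrak g^*$ carry Gutt's star product \cite{Gutt}, let
$X_1,\dots,X_d$ be a basis of $\mathfrak g$ with corresponding linear
coordinates $z_j$, and let $H=\sum_jz_j^2$. A real number is the
coefficient of $\lambda^2$ in a formal eigenvalue of order at least $2$ if
and only if it is an eigenvalue of $-\sum_jd\pi(X_j)^2$ on the smooth
vectors of a unitary representation $\pi$ of the simply connected group.
For $\mathfrak{su}(2)$ with its standard basis these are the numbers
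$j(j+1)$ with $2j\in\mathbb N_0$.
\end{corollary}
\begin{proof}
The product is homogeneous for the weights $w_j=1$, and $\U$ is the complex
enveloping algebra of $\mathfrak g$. Necessity follows from Theorem
\ref{ThmUnitary}. Conversely, $z_j\mapsto\lambda Z_j$ defines a
$^*$-homomorphism $\Ap\to\CNP\U$. Its composition with the vector state of
a smooth eigenvector is an eigenstate.
\end{proof}

\section{General results for symplectic manifolds}
\label{SecSymp}

From now on $M$ is symplectic of dimension $2n$. We assume that $*$ is the
Weyl--Moyal product in a Darboux chart at $p$ and that $w(q^j)+w(p_j)=1$.
Every Hermitian star product can be brought into this form near $p$ by an
equivalence which commutes with conjugation \cite{BuW00}. The substitution
$z_j\mapsto\lambda^{w_j}Z_j$ is a $^*$-homomorphism
$\iota:\Ap\to\CNP\W$ with dense image, and $o(\iota f)=\wt f$. We write
\[
   \widetilde H=\lambda^{-m}\iota(H)=h+k,\qquad o(k)>0.
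\]
By Proposition \ref{PropOrder}, an eigenstate with $o(E)\ge m$ extends by
continuity to a state of $\CNP\W$ which does not lower orders. Conversely,
a state of $\CNP\W$ with $\widetilde H-\lambda^{-m}E$ in its Gel'fand ideal
pulls back to an eigenstate of $H$.

The algebra $\W$ acts on the Schwartz space
$\mathcal S=\mathcal S(\mathbb R^n)$. We recall the standard properties of
a quasi-elliptic operator such as $h$ \cite{BBR}. It is essentially
self-adjoint on $\mathcal S$ and has compact resolvent, and $u\in L^2$,
$(h-e)u\in\mathcal S$ imply $u\in\mathcal S$.

\begin{definition}
An element $E\in\fR$ is a Rayleigh--Schr\"odinger eigenvalue if
$\iota(H)\Psi=E\Psi$ for some nonzero $\Psi\in\CNP{\mathcal S}$.
\end{definition}
These are the series of ordinary perturbation theory. For their relation to
the true eigenvalues of Schr\"odinger operators see \cite{Sim,HS,MR}; we
shall not need it.

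\begin{theorem}\label{ThmLeading}
\begin{enumerate}
\item If $0<o(E)<m$, then $E\in\sigma(H)$ if and only if $E>0$.
\item If $\omega$ is an eigenstate with $o(E)\ge m$, then the coefficient
      $e$ of $\lambda^m$ in $E$ is an eigenvalue of $h$ on
      $L^2(\mathbb R^n)$. The leading part of $\omega$ is
      $A\mapsto\operatorname{tr}(\varrho A)$ for a density matrix
      $\varrho$ on $\ker(h-e)$.
\item For every eigenvalue $e$ of $h$ of multiplicity $r$ there are at
      least one and at most $r$ Rayleigh--Schr\"odinger eigenvalues with
      $o(E-e\lambda^m)>m$. They belong to $\sigma(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first part, negative $E$ are excluded by Theorem \ref{ThmUnitary}.
Let $E>0$ have order $\gamma m$ and leading coefficient $c$. The
substitution $z_j\mapsto\lambda^{\gamma w_j}z_j$ is a $^*$-homomorphism
from $\Ap$ to $\CNP{C^\infty(\mathbb R^{2n})}$ with the Weyl--Moyal product
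of parameter $\lambda^{1-\gamma}$. It sends $\lambda^{-\gamma m}(H-E)$ to
$\hc-c$ plus terms of positive order. The level set $\hc=c$ is compact and
nonempty, and it is regular by Euler's identity. Proposition
\ref{PropRegular} gives a state, which we pull back.

For the second part we apply the Stone--von Neumann theorem to the
representation in Theorem \ref{ThmUnitary}. It is a multiple of the
Schr\"odinger representation, and the components of $\psi$ lie in
$\ker(h-e)$.

For the third part let $P$ be the orthogonal projection onto $N=\ker(h-e)$,
let $Q=1-P$, and let $G$ be the inverse of $h-e$ on $Q\mathcal S$. The
equation
\[
   X=G\bigl(XPk(1+X)-Qk(1+X)\bigr)
\]
has a solution $X\in\CNP{\operatorname{Hom}(N,Q\mathcal S)}$ of order at
least $o(k)$, because the right-hand side is a contraction. It says that
$(\widetilde H-e)(1+X)=(1+X)T$ with $T=Pk(1+X)$. The matrix $T$ has
positive order, so it has an eigenvalue of positive order in $\fC$. This
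eigenvalue is real, since $\widetilde H$ is symmetric for the positive
definite $\fC$-valued scalar product of $\CNP{\mathcal S}$. This proves
existence. Eigenvectors for distinct eigenvalues are orthogonal, so their
leading coefficients are orthogonal elements of $N$. This gives the upper
bound. Finally, a normalized eigenvector $\Psi$ defines the eigenstate
$f\mapsto\SP\Psi{\iota(f)\Psi}$.
\end{proof}

\section{Example I: Nondegenerate minima}
\label{SecMorse}

Let $H\in C^\infty(M)[[\lambda]]$ be real, let $H_0\ge0$ vanish only at
$p$, and let its Hessian at $p$ be positive definite. These conditions are
preserved by equivalences, so the star product is arbitrary here. For the
weights $w_j=1/2$ we have an elliptic well of weight $1$. After a linear
symplectic change of coordinates,
\[
   h=c+\sum_{j=1}^n\nu_ja_j^*a_j,\qquad
   \nu_j>0,\quad[a_j,a_l^*]=\delta_{jl}.
\]
The proof below combines the Birkhoff normal form with Dirac's ladder
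argument.

\begin{theorem}\label{ThmMorse}
At a nondegenerate minimum, the formal eigenvalues which are bounded above
by a real multiple of $\lambda$ are exactly the Rayleigh--Schr\"odinger
eigenvalues. Every corresponding eigenstate has the form
\[
   \omega(f)=\sum_{i=1}^r\SP{\Psi_i}{\iota(f)\Psi_i},\qquad
   \Psi_i\in\CNP{\mathcal S},\quad\iota(H)\Psi_i=E\Psi_i .
\]
\end{theorem}
\begin{proof}
A Rayleigh--Schr\"odinger eigenvalue has order at least $1$, and its
normalized eigenvectors define eigenstates. It remains to show that every
eigenstate with $E\le C\lambda$ has the stated form.

Write $\W=\bigoplus_{t\in\mathbb R}\W_t$, where $[h,A]=-tA$ for $A\in\W_t$.
Every Hermitian element of $\W$ is the sum of an element of $\W_0$ and an
element $i[h,G]$ with $G$ Hermitian. Successive conjugation by elements
$\exp(i\lambda^{l/2}G_l)$ therefore gives a unitary $U\in\W[[\lambda^{1/2}]]$
with
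\[
   U^*\widetilde HU=h+K,\qquad K\in\lambda^{1/2}\W_0[[\lambda^{1/2}]].
\]
By Theorem \ref{ThmUnitary}, $\omega$ extends to $\CNP\W$. Let $\Omega$ be
the cyclic vector of the state $A\mapsto\omega(UAU^*)$, and put
$E'=E/\lambda$. Then $(h+K)\Omega=E'\Omega$ and
$o(\|A\Omega\|)\ge o(A)$.

We claim that $\W_t\Omega=0$ for $t>e-c$. Otherwise
$\kappa=\inf\{o(\|A\Omega\|)\mid A\in\W_t\}$ is finite. Choose $A\in\W_t$
such that $\chi=A\Omega$ satisfies $o(\|\chi\|)<\kappa+1/2$. We have
\[
   (h-c)\chi=(E'-c-t)\chi-AK\Omega .
\]
All coefficients of $AK$ lie in $\W_t$, so $o(\|AK\Omega\|)\ge\kappa+1/2$.
Hence $\SP\chi{(h-c)\chi}$ has the same leading term as
$(e-c-t)\|\chi\|^2$, which is negative. But it equals
$\sum_j\nu_j\|a_j\chi\|^2\ge0$. This proves the claim.

It follows that the $a_j$ act locally nilpotently on the $\fC$-span of
$\W\Omega$. As usual, such a module is $\bigoplus_\alpha(a^*)^\alpha\mathcal N$,
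where $\mathcal N$ is the common kernel of the $a_j$, and
$\SP{(a^*)^\alpha u}{(a^*)^\beta v}=\alpha!\,\delta_{\alpha\beta}\SP uv$
for $u,v\in\mathcal N$. Since $\fR$ is real closed, Gram--Schmidt
orthonormalization gives $\Omega=\sum_{i=1}^rP_i(a^*)u_i$, with orthonormal
$u_i\in\mathcal N$ and polynomials $P_i$ over $\fC$. Let
$\psi_0\in\mathcal S$ be the normalized Gaussian annihilated by the $a_j$,
and put $\psi_i=P_i(a^*)\psi_0$. Then
$\SP\Omega{A\Omega}=\sum_i\SP{\psi_i}{A\psi_i}$ for $A\in\W$, and by
continuity for $A\in\CNP\W$. The choice $A=(h+K-E')^2$ shows that
$(h+K)\psi_i=E'\psi_i$. Now take $\Psi_i=U\psi_i$.
\end{proof}

\section{Example II: Degenerate minima}
\label{SecDeg}

The preceding proof depends on the many elements of $\W$ which annihilate
an oscillator eigenfunction. If an eigenfunction satisfies only the
eigenvalue equation and its consequences, the conclusion is reversed.

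\begin{theorem}\label{ThmFree}
Let $e$ be an eigenvalue of $h$ on $L^2(\mathbb R^n)$ such that $\W(h-e)$
is a maximal left ideal. Then every $E\in\fR$ with $o(E-e\lambda^m)>m$ is a
formal eigenvalue of $H$.
\end{theorem}
\begin{proof}
Put $\eta_0=h-e$ and $\eta=\widetilde H-\lambda^{-m}E$. Let $\varphi$ be
the vector state of a normalized eigenfunction. By maximality the
annihilator of this eigenfunction is $\W\eta_0$. Hence $\varphi(b^*b)>0$
for $b\notin\W\eta_0$.

The module $\W/\W\eta_0$ is simple and of countable dimension, so its
endomorphisms are scalars by Dixmier's version of Schur's lemma. If
$\eta_0b\in\W\eta_0$, then $1\mapsto b$ defines an endomorphism, and so
$b\in\mathbb C+\W\eta_0$. Choose $V_1$ with
$\W=\W\eta_0\oplus\mathbb C\oplus V_1$. We have just shown that
$\eta_0V_1\cap\W\eta_0=0$. Choose $V_2$ with
$\W=\W\eta_0\oplus\eta_0V_1\oplus V_2$. As $\W$ has no zero divisors, Lemma
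\ref{LemNeumann} gives
\[
   \CNP\W=\CNP\W\,\eta\oplus\fC\oplus\CNP{V_1}
         =\CNP\W\,\eta\oplus\eta\,\CNP{V_1}\oplus\CNP{V_2}.
\]
Let $\Phi_1$ equal $\varphi$ on $\CNP{V_2}$ and vanish on the other two
summands of the second decomposition. The first decomposition shows that
\[
   \eta\,\CNP\W\subseteq\CNP\W\,\eta+\eta\,\CNP{V_1},
\]
so $\Phi_1$ vanishes on $\eta\,\CNP\W$ as well. Since $\varphi$ vanishes on
$\W\eta_0+\eta_0\W$, Lemma \ref{LemNeumann} also shows that
$\Phi_1-\varphi$ raises orders. Hence
$\Phi(A)=\frac12\bigl(\Phi_1(A)+\cc{\Phi_1(A^*)}\bigr)$ satisfies the
hypotheses of Lemma \ref{LemPos}.
\end{proof}

For a single potential well on the line we can now list all formal
eigenvalues.

\begin{corollary}
Let $H=p^2+V(q)$ on $\mathbb R^2$ with the Weyl--Moyal product. Suppose
that $V$ is smooth, $V(q)\to\infty$ as $|q|\to\infty$, $V'(q)\ne0$ for
$q\ne0$, and $V(q)=cq^{2k}+O(q^{2k+1})$ with $c>0$. Let $m=2k/(k+1)$, and
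let $e_0<e_1<\cdots$ be the eigenvalues of $-d^2/dq^2+cq^{2k}$. Then
$\sigma(H)$ consists of all $E>0$ with $0\le o(E)<m$, together with
\begin{enumerate}
\item one Rayleigh--Schr\"odinger series $e_j\lambda+\cdots$ for each $j$,
      if $k=1$;
\item all series with leading term $e_j\lambda^m$ for some $j$, if $k\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $w(q)=1/(k+1)$ and $w(p)=k/(k+1)$. If $o(E)<0$, or if $o(E)=0$ and
$E<0$, then $H-E$ is invertible. The eigenvalues $e_j$ are simple. In view
of Proposition \ref{PropRegular} and Theorems \ref{ThmLeading},
\ref{ThmMorse} and \ref{ThmFree}, it remains to show that $\W/\W(h-e)$ is
simple for $k\ge2$.

This module is free of rank two over $\mathbb C[q]$. A $\W$-module which is
finitely generated over $\mathbb C[q]$ is free over $\mathbb C[q]$, because
its torsion is a finite-dimensional $\W$-module. A proper nonzero quotient
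would therefore be free of rank one. It would have the form
$\mathbb C[q]\exp(\int g)$ with $g$ a polynomial. The image of $1$ would
give a nonzero polynomial $f$ with
\[
   f''+2gf'+(g'+g^2-cq^{2k}+e)f=0 .
\]
Comparison of degrees forces first $\deg g=k$ and then
$\deg(g^2-cq^{2k})\le k-1$. Hence $g=\pm\sqrt c\,q^k$. Since $k\ge2$, the
coefficient of $q^{\deg f+k-1}$ now gives $2\deg f+k=0$, which is
impossible.
\end{proof}

Remark: For $H=p^2+q^4$ the true eigenvalues are exactly
$e_j\hbar^{4/3}$. Positivity recovers all the numbers $e_j$. It also admits
$e_0\lambda^{4/3}-\lambda^2$, which lies below the true ground state
energy.

In higher dimensions we use a theorem of Bernstein and Lunts \cite{BL} for
$n=2$, extended by Lunts \cite{Lun} to all $n\ge2$. For $k\ge4$ there is a
countable union of proper algebraic subsets of the space of forms of degree
$k$ in $2n$ variables with the following property: every element of $\W$
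whose highest homogeneous part is a form outside this union generates a
maximal left ideal. The exceptional real forms have measure zero. Theorems
\ref{ThmLeading} and \ref{ThmFree}, with $w_j=1/2$, therefore give:

\begin{corollary}
Let $n\ge2$ and let $k\ge4$ be even. For almost every positive definite
form $\hc$ of degree $k$, and for every $H$ having an elliptic well with
this principal part, the formal eigenvalues of order at least $k/2$ are
exactly the series $\lambda^{k/2}(e+\varepsilon)$, where $e$ is an
eigenvalue of $h$ and $\varepsilon\in\fR$ is any series of positive order.
\end{corollary}

There is a second obstruction, which requires no genericity of the symbol.
It comes from the order-preserving endomorphisms of $\fR$.

\begin{theorem}\label{ThmAlg}
Let $\mathbb F\subset\mathbb R$ be the field generated by the Taylor
coefficients at $p$ of all $H_r$. If an eigenvalue $e$ of $h$ is
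transcendental over $\mathbb F$, then every $E\in\fR$ with
$o(E-e\lambda^m)>m$ is a formal eigenvalue. In particular, if a point of
$\sigma(H)$ of order at least $m$ is isolated, then its coefficient of
$\lambda^m$ is algebraic over $\mathbb F$.
\end{theorem}
\begin{proof}
There is a derivation $D$ of $\mathbb R$ which vanishes on $\mathbb F$ and
satisfies $De=1$. Extend it to $\mathbb C$ and then coefficientwise to
$\fC$. For $\varepsilon\in\fR$ of positive order,
\[
   \theta_\varepsilon(x)=\sum_{l\ge0}\frac{\varepsilon^l}{l!}D^lx
\]
is a continuous field endomorphism of $\fC$. It fixes $\mathbb F(i)$ and
all powers of $\lambda$, commutes with conjugation, and preserves leading
terms. In particular it preserves signs.

Theorem \ref{ThmLeading} provides a vector state $\Phi$ of $\CNP\W$ whose
Gel'fand ideal contains $\widetilde H-E'$, where $o(E'-e)>0$. On the
monomial basis of $\W$ define
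$\Phi_\varepsilon(Z^\alpha)=\theta_\varepsilon(\Phi(Z^\alpha))$, and extend
$\Phi_\varepsilon$ by $\fC$-linearity and continuity. The structure
constants of $\W$ in this basis lie in $\mathbb Q(i)$. So each finite
matrix $(\Phi_\varepsilon(Z^\alpha Z^\beta))$ is the image under
$\theta_\varepsilon$ of a positive semidefinite Hermitian matrix. Its
principal minors are nonnegative, and hence $\Phi_\varepsilon$ is a state.
The coefficients of $\widetilde H$ lie in $\mathbb F$, so
\[
   \Phi_\varepsilon(Z^\alpha\widetilde H)
   =\theta_\varepsilon(\Phi(Z^\alpha\widetilde H))
   =\theta_\varepsilon(E')\,\Phi_\varepsilon(Z^\alpha).
\]
Thus $\lambda^m\theta_\varepsilon(E')\in\sigma(H)$. Finally
$\theta_\varepsilon(E')=e+\varepsilon+\theta_\varepsilon(E'-e)$. The last
term is a contraction as a function of $\varepsilon$, because $o(E'-e)>0$.
Therefore $\theta_\varepsilon(E')-e$ takes every value of positive order in
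$\fR$.
\end{proof}

\section{Open Problems}
\label{SecOpen}

\begin{enumerate}
\item Theorems \ref{ThmFree} and \ref{ThmAlg} give sufficient conditions
      for the higher coefficients of a formal eigenvalue to be arbitrary.
      We do not know a necessary and sufficient condition. In particular,
      can a degenerate elliptic potential well in several variables have
      an isolated formal eigenvalue?
\item Identity (\ref{SOS}) requires a definite principal part. It remains
      to be seen when Theorem \ref{ThmUnitary} has an analogue for minima
      with several scales.
\item At a zero of a nonlinear Poisson structure, Theorem \ref{ThmUnitary}
      gives only a necessary condition. Which unitary representations
      occur as leading parts of eigenstates?
\item By Proposition \ref{PropRegular} and Theorem \ref{ThmAlg}, the
      ordering of $\fR$ determines neither Bohr--Sommerfeld conditions nor
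      corrections to transcendental eigenvalues. Is there an intrinsic
      continuity condition on states which selects the
      Rayleigh--Schr\"odinger eigenvalues at every elliptic well?
\end{enumerate}

\appendix

\section{A weighted sum of squares identity}
\label{AppSOS}

All products in this appendix are commutative. The first step of the proof
is a homogeneous form of the real Nullstellensatz, related to Reznick's
theorem on uniform denominators \cite{Rez}. We use the Nullstellensatz in
the following form \cite[Ch.~4]{BCR}: in a finitely generated commutative
$\mathbb R$-algebra with no homomorphism to $\mathbb R$, the element $-1$
is a sum of squares.

\begin{proposition}\label{PropSOS}
Let $H_0\in\mathbb R[[z_1,\dots,z_d]]$ have weight $m>0$ for positive
rational weights $w_j$. Suppose that its part $\hc$ of weight $m$ is
positive on $\mathbb R^d\setminus\{0\}$. Then (\ref{SOS}) holds for some
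$L\ge1$.
\end{proposition}
\begin{proof}
Choose $\ell\ge1$ such that $\ell/m$ and all $\ell/w_j$ are integers. Put
$y_j=z_j^{\ell/w_j}$ and $\rho=\sum_jy_j^2$. Let $B\subset\mathbb R[z]$ be
spanned by the monomials with weight in $2\ell\mathbb Z$. Choose a positive
integer $D$ with all $Dw_j$ integers, and let $\zeta\in\mathbb C^*$ act by
$\zeta\cdot z=(\zeta^{Dw_j}z_j)_j$. Then $\mathbb C\otimes B$ is the ring
of invariants of the roots of unity of order dividing $2\ell D$. In
particular $B$ is finitely generated.

Let $\chi:B\to\mathbb R$ be a homomorphism with $\chi(\rho)=1$. It is the
evaluation at some $z\in\mathbb C^d\setminus\{0\}$. The points $z$ and
$\cc z$ have the same invariants, so $\cc z=\zeta\cdot z$ for a root of
unity $\zeta$. If $\xi^2=\zeta$, then $\xi\cdot z$ is real and nonzero.
Hence $\hc(z)\ne0$. Thus $B/(\rho-1,\hc^{2\ell/m})$ has no real point, and
\[
   1+\sum_it_i^2\equiv b\,\hc^{2\ell/m}\pmod{\rho-1}
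\]
with $t_i,b\in B$. Multiply the homogeneous components of $1$, $t_i$ and
$b$ by powers of $\rho$, so that both sides become homogeneous of weight
$4k\ell$ for some $k\ge1$. A homogeneous multiple of $\rho-1$ is zero. We
obtain a homogeneous identity
\[
   S:=\rho^{2k}+\sum_i\tilde t_i^{\,2}=g_1\hc .
\]

Now $g_1H_0=S+r$ with $\wt r>4k\ell$. Let $l$ be odd, and put $N=2kl$ and
$L=N\ell$. Since $S+r$ divides $S^l+r^l$, we have
\[
   S^l+r^l=g_2H_0,\qquad\wt g_2\ge2L-m.
\]
For large $l$ we have $\wt r^l>2L+d\ell$. Every monomial of $r^l$ is then
divisible by a product of $2N+1$ of the $y_j$. Hence
\[
   r^l=\sum_{|\alpha|=|\beta|=N}r_{\alpha\beta}\,y^\alpha y^\beta,
   \qquad r_{\alpha\beta}=r_{\beta\alpha}\in\mathbb R[[z]],\quad
   r_{\alpha\beta}(0)=0.
\]
Moreover $\rho^N=\sum_{|\alpha|=N}c_\alpha y^{2\alpha}$ with $c_\alpha\ge1$.
The symmetric matrix with entries
$(c_\alpha-\frac12)\delta_{\alpha\beta}+r_{\alpha\beta}$ is positive
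definite at the origin, so it has a Cholesky factorization over
$\mathbb R[[z]]$. Therefore $\rho^N+r^l-\frac12\sum_\alpha y^{2\alpha}$ is
a sum of squares of series of weight at least $L$. The same is true of
$S^l-\rho^N$. The squares $y^{2\alpha}$ include all $z_j^{2L/w_j}$, and so
(\ref{SOS}) holds with $g=2g_2$.
\end{proof}

\end{document}
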